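\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{$ADE$ bundles over singular surfaces\\ of arbitrary geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
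\maketitle

\begin{abstract}
Chen and Leung showed that the $ADE$ bundle on the minimal resolution of a compact surface with an $ADE$ singularity can be deformed so as to descend, provided $p_g=0$. We replace this hypothesis by the condition that all holomorphic $2$-forms lie in the Jacobian ideal of the singularity, and prove that this condition is also necessary when $q=0$. For every compact complex surface, we classify the deformations of Chen--Leung type by a finite system of equations on nilpotent elements. We solve the descent problem for elliptic surfaces, where the Jacobian condition turns out not to be necessary in general.
\end{abstract}

\section{Introduction}

The lines on a del Pezzo surface and the exceptional curves of a rational double point are two classical sources of $ADE$ root systems. In both cases the root system gives rise to a bundle on the surface. For del Pezzo and related rational surfaces, such bundles were constructed by Friedman--Morgan \cite{FM} and Leung--Zhang \cite{LZ}. Friedman and Morgan also showed how to make them descend to del Pezzo surfaces with rational double points, and Derenthal--Hoffmann \cite{DH} extended this to degenerating families. Chen--Leung \cite{CL} treated all surfaces with $p_g=0$, and related their bundles to the Springer resolution in \cite{CL2}. See \cite{CL3} for a survey.

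Here we make no assumption on $p_g$. Let $X$ be a connected compact complex surface with an $ADE$ singularity $p$ of type $\g$, smooth elsewhere, and let
\[
\pi:Y\rightarrow X
\]
be the minimal resolution. Put $p_g=h^0(Y,K_Y)$ and $q=h^1(Y,O)$. The components $C_1,\dots,C_n$ of the exceptional divisor $C$ form a base of the root system $\Phi$ of $\g$, and
\[
\E_0:=O_Y^{\oplus n}\oplus\bigoplus_{\alpha\in\Phi}O_Y(\alpha)
\]
is a Lie algebra bundle. Let $\Psi_Y$ be the set of $\varphi\in\Omega^{0,1}(Y,\bigoplus_{\alpha\in\Phi^+}O(\alpha))$ for which $\db+\ad\varphi$ is a holomorphic structure, and let $\E_\varphi$ be the resulting Lie algebra bundle. Let $\Psi_X\subset\Psi_Y$ consist of those $\varphi$ for which $\E_\varphi$ descends to $X$.

The main theorem of \cite{CL} assumes $p_g=0$. It says that every $\db$-closed tuple $(\varphi_{C_i})$ extends to an element of $\Psi_Y$, that the classes $[\varphi_{C_i}|_{C_i}]$ can all be chosen nonzero, and that $\E_\varphi$ descends exactly when they are.

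To state what replaces $p_g=0$, write $R=O_{X,p}$ and $K_{X,p}=(\pi_*K_Y)_p$, a free $R$-module of rank one. Let $J\subset R$ be the Jacobian ideal, generated by the partial derivatives of a local equation of $X$ in $\CC^3$. Consider the condition
\begin{equation}
\text{the germ at $p$ of every $\omega\in H^0(Y,K_Y)$ lies in $JK_{X,p}$.}\tag{J}
\end{equation}

\begin{theorem}\label{main}
$($proved in \S\ref{sec:proof}$)$ Let $X$ be as above, with $p_g$ arbitrary.

$(i)$ If $(\mathrm{J})$ holds, then $\Psi_X\neq\emptyset$. If $\Psi_X\neq\emptyset$, then every holomorphic $2$-form on $Y$ vanishes along $C$.

$(ii)$ Every $\varphi\in\Psi_X$ satisfies $h^0(Y,\E_\varphi)\leq n$. Equality holds for some $\varphi\in\Psi_X$ if and only if $(\mathrm{J})$ holds.

$(iii)$ If $q=0$, the following are equivalent:
\begin{itemize}
\item[$(a)$] condition $(\mathrm{J})$;
\item[$(b)$] $\Psi_X\neq\emptyset$;
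\item[$(c)$] every $\db$-closed tuple $(\varphi_{C_i})_{i=1}^n$ extends to an element of $\Psi_Y$, and there is such a tuple with $[\varphi_{C_i}|_{C_i}]\neq0$ for all $i$;
\item[$(d)$] the Lie algebra bundle $\E_0$ has arbitrarily small deformations which descend to $X$.
\end{itemize}

$(iv)$ If $q=0$, all the Lie algebra bundles $\E_\varphi$ with $\varphi\in\Psi_X$ are isomorphic.
\end{theorem}

\begin{remark}
By $(iii)$, condition $(\mathrm{J})$ describes exactly the surfaces with $q=0$ on which the conclusions of the main theorem of \cite{CL} hold. Part $(iv)$ is the counterpart of the uniqueness theorem of \cite{FM} for del Pezzo surfaces. It also shows that, when $q=0$, the $A_2$ bundles presented as distinct in a remark of \cite[\S7]{CL} are isomorphic.
\end{remark}

Theorem \ref{main} comes from a classification of all $\varphi\in\Psi_Y$, valid on every surface. Let $\n\subset\g$ be the sum of the positive root spaces and $N=\exp\n$. Let $P_1,\dots,P_n$ be homogeneous generators of the invariant polynomials on $\g$. Gauge equivalence is taken with respect to exponentials of smooth sections of $\bigoplus_{\alpha\in\Phi^+}O(\alpha)$.

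\begin{theorem}\label{class}
$($Proposition \ref{jac}, Theorem \ref{normal} and Proposition \ref{descent}$)$

There is a linear isomorphism $\omega\mapsto P_\omega$ from $K_{X,p}/JK_{X,p}$ onto $\bigoplus_j\CC P_j$, and there are polynomial maps $r_\omega:\n\times\n^q\rightarrow\n$, linear in $\omega\in H^0(Y,K_Y)$, with the following properties.

$(i)$ The difference $r_\omega(y,z)-\nabla P_\omega(y)$ is a linear combination, with constant coefficients, of iterated brackets of length at least two in the $\nabla P_j(y)$ and the $z_i$. Each bracket involves some $z_i$.

$(ii)$ Gauge classes in $\Psi_Y$ correspond bijectively to $N$-orbits in
\[
\cM:=\{(y,z)\in\n\times\n^q\mid r_\omega(y,z)=0\text{ for all }\omega\in H^0(Y,K_Y)\}.
\]

$(iii)$ The bundle attached to $(y,z)$ is trivial on $C_i$ if and only if the $C_i$-component of $y$ is nonzero. It descends to $X$ if and only if $y$ is regular.
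\end{theorem}

\begin{example}
Let $p$ be the $A_2$ singularity $w_1w_2=w^3$ and let $q=0$. Then $R/J=\CC[w]/(w^2)$, and $\n$ consists of the strictly upper triangular $3\times3$ matrices. The holomorphic $2$-forms generate one of the ideals $(1)$, $(w)$, $(0)$ of $R/J$, and $\cM$ is respectively $\{0\}$, $\{y\mid y^2=0\}$, $\n$. In the middle case $\E_0$ can be made trivial on $C_1$ or on $C_2$, but not on both.
\end{example}

One would like (J) to be necessary for descent on every surface. This is true for $A_1$ by Theorem \ref{main}$(i)$, since $J$ is then the maximal ideal. It is false in general, as the solution of the problem for elliptic surfaces shows.

\begin{theorem}\label{ell}
$($proved in \S\ref{sec:ell}$)$ Let $f:Y\rightarrow\Sigma$ be a relatively minimal elliptic fibration, and put $L=(R^1f_*O_Y)^{-1}$. Suppose that $C$ lies in the fiber over $b$, and let $m\geq1$ be the multiplicity of this fiber. Then $\Psi_X\neq\emptyset$ if and only if $m\geq n+1$ or $L\cong O_\Sigma(b)$.
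\end{theorem}

This settles the descent problem for every minimal $Y$ which is not of general type. Indeed, if $p_g>0$, then either $K_Y$ is trivial and $\Psi_X=\emptyset$, or $Y$ is properly elliptic and $K_Y\cdot C_i=0$ forces $C$ into a fiber. For irregular surfaces of general type, our exact criterion is the system of equations in Theorem \ref{class}, which we do not reduce further.

Our local model is the restriction of the Springer resolution to a Slodowy slice, whose relevance to these bundles was shown in \cite{CL2}. The main observation is that, away from $C$, its structure group reduces to the abelian centralizer of a regular nilpotent element, and that the $n$ cohomology classes describing this reduction are dual to $K_{X,p}/JK_{X,p}$.

Section 2 collects the background. Section 3 treats a neighborhood of $C$, and Section 4 gives the global normal form. Sections 5 and 6 deal with type $A_n$ and with elliptic surfaces. Theorem \ref{main} is proved in Section 7, and the appendix contains examples.

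Notations: for an open set $V\subset Y$ we write $V^\circ=V\setminus C$. The maximal ideal of $R$ is $\m$. A \emph{cutoff function} is a compactly supported smooth function equal to $1$ near $C$.

\section{$ADE$ Lie algebra bundles}

\subsection{$ADE$ singularities}

The point $p$ has arbitrarily small Stein neighborhoods $W\cong\Delta/\Gamma$, with $\Delta\subset\CC^2$ a ball and $\Gamma\subset SU(2)$ finite. We call $U=\pi^{-1}(W)$ a \emph{standard neighborhood} of $C$. It is simply connected, $H^1(U,O)=H^2(U,O)=0$ by rationality, and $O(U^\circ)=O(U)=O(W)$ by normality. Also $\dim R/J=n$.

For $\zeta\in H^1(U^\circ,O)$ and $\omega\in K_{X,p}$, define
\[
\langle\zeta,\omega\rangle=\int\db\chi\wedge\zeta\wedge\omega,
\]
where $\chi$ is a cutoff function supported where $\omega$ is defined. By Stokes' theorem this depends neither on $\chi$ nor on the Dolbeault representative of $\zeta$. Clearly $\langle u\zeta,\omega\rangle=\langle\zeta,u\omega\rangle$ for $u\in O(W)$.

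\begin{lemma}\label{residue}
If $\langle\zeta,\omega\rangle=0$ for all $\omega\in K_{X,p}$, then $\zeta=0$.
\end{lemma}

\begin{proof}
We have $H^1(U^\circ,O)=H^1(\Delta\setminus0,O)^\Gamma$. A class in $H^1(\Delta\setminus0,O)$ is determined by a Laurent series $\sum_{a,b\geq1}c_{ab}t_1^{-a}t_2^{-b}$, and $c_{ab}$ is a constant multiple of its pairing with $t_1^{a-1}t_2^{b-1}dt_1\wedge dt_2$. An invariant class has the same pairing with a form as with its $\Gamma$-average, and the average lies in $K_{X,p}$.
\end{proof}

\subsection{Regular nilpotent elements}\label{sec:reg}

Let $G$ be the adjoint group of $\g$, with Borel subgroup $B=TN$, Cartan subalgebra $\mathfrak h$, Chevalley root vectors $x_\alpha$ and a nondegenerate invariant form $(\,,\,)$. Let $\n_k$ be the span of the $x_\alpha$ of height $k$, and define $\n_{\geq k}$ and $\n_{>k}$ accordingly. A superscript $(k)$ denotes the component of height $k$.

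Write $\deg P_j=m_j+1$ with $1=m_1<m_2\leq\dots\leq m_n$, and take $P_1(y)=\frac12(y,y)$. The gradients $\nabla P_j:\g\rightarrow\g$ are $G$-equivariant and $\nabla P_1(y)=y$. Put
\[
e=\sum_i x_{C_i},\qquad e_j=\nabla P_j(e).
\]
We use the following results of Kostant \cite{K1,K2}. The centralizer $\g^e$ is abelian with basis $e_1,\dots,e_n$, and $e_j\in\n_{m_j}$. We have $[e,\n_k]=\n_{k+1}$ for $k\geq1$. An element $y=\sum y_\alpha x_\alpha\in\n$ is regular if and only if all $y_{C_i}\neq0$, and these elements form the orbit $\Ad(B)e$.

This orbit is dense in $\n$. Hence, for every $y\in\n$, the elements $\nabla P_j(y)$ lie in $\n$ and commute with each other. By $T$-equivariance, each monomial in the $x_\alpha$-coefficient of $\nabla P_j(y)$ is a product of $m_j$ coordinates $y_\beta$ whose roots add up to $\alpha$. So for $j\geq2$, the component $\nabla P_j(y)^{(k)}$ depends only on $y$ modulo $\n_{\geq k}$.

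\subsection{Lie algebra bundles and gauge transformations}

We regard $\E_0=(O\otimes\mathfrak h)\oplus\bigoplus O(\alpha)x_\alpha$ as a sheaf of $\g$-valued meromorphic functions, and put
\[
\cN=\bigoplus_{\alpha\in\Phi^+}O(\alpha)x_\alpha .
\]
Thus $O\otimes\n\subset\cN$, with equality on $Y^\circ$. For $V\subset Y$ open and $\psi\in\Omega^{0,1}(V,\cN)$, let $F(\psi)=\db\psi+\frac12[\psi,\psi]$. Let $\Psi(V)$ be the set of $\psi$ with $F(\psi)=0$, so that $\Psi(Y)=\Psi_Y$.

The group $\cG(V)=\exp\Omega^{0,0}(V,\cN)$ contains $N$ and acts on $\Psi(V)$ by
\[
g\cdot\psi=\Ad(g)\psi-(\db g)g^{-1}.
\]
The map $\Ad(g)$ is an isomorphism $\E_\psi\rightarrow\E_{g\cdot\psi}$. The torus $T$ also acts on $\E_0$ by holomorphic automorphisms.

Our inductions on the height rest on two rules. If $u$ has values in $\n_{\geq k}$, then
\begin{equation}\label{g1}
\exp(u)\cdot\psi\equiv\psi-\db u\pmod{\n_{>k}}.
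\end{equation}
If $\psi\equiv\psi'$ modulo $\n_{\geq k}$ and $\delta=(\psi-\psi')^{(k)}$, then
\begin{equation}\label{g2}
F(\psi)-F(\psi')\equiv\db\delta,\qquad g\cdot\psi-g\cdot\psi'\equiv\delta\pmod{\n_{>k}}.
\end{equation}

\section{Slodowy slices and Jacobian ideals}

\subsection{The local model}

Let $(e',h',f')$ be an $\mathfrak{sl}_2$-triple with $e'$ subregular. Put $\mathcal S=e'+\g^{f'}$, $P=(P_1,\dots,P_n)$ and $S=\mathcal S\cap P^{-1}(0)$. We need three known facts.

(S1) The germ $(S,e')$ is the $ADE$ singularity of type $\g$, and $P:\mathcal S\rightarrow\CC^n$ is its semiuniversal deformation. The points of $S\setminus e'$ are regular nilpotent, and $P|_{\mathcal S}$ is a submersion at them (Brieskorn, Slodowy \cite[\S\S7--8]{S}).

(S2) The Springer map $G\times^B\n\rightarrow\g$ restricts over $S$ to the minimal resolution. Its exceptional divisor consists of one line in $G/B$ of each simple root type, and these lines meet according to the Dynkin diagram \cite[\S6]{S}.

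(S3) The Kostant--Kirillov form, given on the tangent space $[\g,y]$ of an orbit by $([u,y],v)\mapsto(u,v)$, restricts to a nondegenerate form on $S\setminus e'$ \cite[\S3.1]{GG}.

Fix an isomorphism $(X,p)\cong(S,e')$ and use (S2) to label the simple roots by the $C_i$. Fix a small standard neighborhood $U\subset G\times^B\n$, and let $\tau:U\rightarrow\g$ be the Springer map.

\begin{proposition}\label{model}
There are $\varphi^S\in\Psi(U)$ and a smooth map $\gamma:U^\circ\rightarrow G$ such that

$(i)$ $\E_{\varphi^S}$ is a trivial Lie algebra bundle on $U$;

$(ii)$ $\tau=\Ad(\gamma)e$, and $\xi:=\gamma^{-1}\db\gamma$ is $\cG(U^\circ)$-equivalent to $\varphi^S$;

$(iii)$ $\xi=\sum_j\xi_je_j$ with $\db$-closed $(0,1)$-forms $\xi_j$ on $U^\circ$.
\end{proposition}

\begin{proof}
Cover $U$ by open sets $U_a$ on which the inclusion into $G\times^B\n$ is given by holomorphic maps $(g_a,\tau_a):U_a\rightarrow G\times\n$. The coefficients $s_{a,i}$ of $x_{C_i}$ in $\tau_a$ define a section of the line bundle associated with the character $C_i$ of $B$. By (S2), this bundle has degree $C_i\cdot C_j$ on $C_j$. The section has no zeros on $U^\circ$, since $\tau$ is regular there. As the intersection matrix is nondegenerate, its divisor is $C_i$.

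Define $t_a:U_a^\circ\rightarrow T$ by $\Ad(t_a)x_{C_i}=s_{a,i}x_{C_i}$. Then $\Ad(t_a)$ extends to an isomorphism $\E_0|_{U_a}\rightarrow O\otimes\g$. On overlaps $\tau_a=\Ad(g_a^{-1}g_b)\tau_b$, so $g_a^{-1}g_b=n_{ab}t_at_b^{-1}$ with $n_{ab}$ a holomorphic map to $N$. Hence
\[
(g_at_a)^{-1}(g_bt_b)=t_a^{-1}n_{ab}t_a\in\cG(U_a\cap U_b).
\]
The sheaf $\cG$ is an iterated central extension of fine sheaves, so this cocycle equals $c_ac_b^{-1}$ with $c_a\in\cG(U_a)$. The maps $g_at_ac_a$ glue to $\gamma_0:U^\circ\rightarrow G$, and
\[
\varphi^S:=\gamma_0^{-1}\db\gamma_0=c_a^{-1}\db c_a
\]
lies in $\Psi(U)$. The map $\Ad(\gamma_0)$ extends to a holomorphic isomorphism $\E_{\varphi^S}\rightarrow O_U\otimes\g$. This proves $(i)$.

The function $\Ad(\gamma_0^{-1})\tau$ has values in $e+\n_{\geq2}$. Using $[e,\n_k]=\n_{k+1}$ and induction on $k$, we write it as $\Ad(\nu)e$ with $\nu\in\cG(U^\circ)$. Then $\gamma=\gamma_0\nu$ satisfies $(ii)$, with $\xi=\nu^{-1}\cdot\varphi^S$.

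Finally $0=\db\tau=\Ad(\gamma)[\xi,e]$, so $\xi$ has values in $\g^e$. This algebra is abelian, so $F(\xi)=0$ reads $\db\xi=0$.
\end{proof}

\subsection{The Jacobian ideal}

Let $M\subset H^1(U^\circ,O)$ be the span of the classes $[\xi_j]$.

\begin{proposition}\label{jac}
$(i)$ $M$ is an $O(W)$-submodule isomorphic to $R/J$. In particular the $[\xi_j]$ are linearly independent.

$(ii)$ The pairing $\langle\,,\,\rangle$ induces a perfect pairing of $M$ with $K_{X,p}/JK_{X,p}$. Thus
\[
P_\omega:=\sum_j\langle\xi_j,\omega\rangle P_j
\]
defines an isomorphism $K_{X,p}/JK_{X,p}\rightarrow\bigoplus_j\CC P_j$.

$(iii)$ $\m[\xi_j]$ lies in the span of the $[\xi_i]$ with $m_i<m_j$. Moreover $\langle\xi_1,\omega\rangle\neq0$ if and only if $\omega$ generates $K_{X,p}$.
\end{proposition}

The proof uses two lemmas. The first is an identity of Duistermaat--Heckman type \cite{DuH}. It is related to Yamada's theorem \cite{Y} that the Kostant--Kirillov form is the primitive form of the singularity, which we do not use.

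Put $\mu=\gamma^{-1}\partial\gamma$. Differentiating $\tau=\Ad(\gamma)e$, and taking the $(1,1)$-part of the Maurer--Cartan equation, we get
\begin{equation}\label{mc}
d\tau=\Ad(\gamma)[\mu,e],\qquad\partial\xi+\db\mu+[\mu,\xi]=0.
\end{equation}

\begin{lemma}\label{ks}
The classes $[\partial\xi_j]$ form a $\CC$-basis of an $O(W)$-submodule of $H^1(U^\circ,\Omega^1)$ isomorphic to $R/J$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the tangent sheaf of $U^\circ$, and consider
\[
0\rightarrow\Theta\rightarrow O\otimes\g^{f'}\xrightarrow{\,dP\,}O^{\oplus n}\rightarrow0 .
\]
Since $O(U^\circ)=O(W)$, the connecting map $\kappa$ embeds the cokernel of $dP:O(W)\otimes\g^{f'}\rightarrow O(W)^{\oplus n}$ into $H^1(U^\circ,\Theta)$. As $W$ is Stein, this cokernel is the module $T^1\cong R/J$ of first order deformations of the singularity. By semiuniversality, the standard basis vectors $\epsilon_1,\dots,\epsilon_n$ of $\CC^n$ give a $\CC$-basis of it.

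Let $\Theta'=[\g,\tau]\subset O\otimes\g$ be the tangent bundle of the regular orbit, restricted to $U^\circ$. It is the kernel of $dP$ on $O\otimes\g$. Contraction with the Kostant--Kirillov form gives a holomorphic map $\flat:\Theta'\rightarrow\Omega^1$. By (\ref{mc}) it is $\flat(v)=(\Ad(\gamma)\mu,v)$, and by (S3) it is an isomorphism on $\Theta\subset\Theta'$. So it suffices to prove $\flat\kappa(\epsilon_j)=\pm[\partial\xi_j]$.

Choose $v_j\in\g$ with $(e_i,v_j)=\delta_{ij}$. Then $\xi_j=(\xi,v_j)$, and $\Ad(\gamma)v_j$ is a smooth lift of $\epsilon_j$ to $O\otimes\g$. The image of $\kappa(\epsilon_j)$ in $H^1(U^\circ,\Theta')$ is therefore represented by $\db(\Ad(\gamma)v_j)=\Ad(\gamma)[\xi,v_j]$. Applying $\flat$ gives, up to sign,
\[
([\mu,\xi],v_j)=-\partial\xi_j-\db(\mu,v_j),
\]
as required.
\end{proof}

The vector field $E$ on $\g$ with value $2y-[h',y]$ at $y$ is tangent to $\mathcal S$ and to the nilpotent cone. The operator $2-\ad h'$ is diagonalizable on $\g^{f'}$ with positive eigenvalues. Hence $\m/J$ is spanned by functions $u$ with $E(u)=cu$, $c>0$.

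\begin{lemma}\label{euler}
$[\iota_E\partial\xi_j]=-2m_j[\xi_j]$ in $H^1(U^\circ,O)$.
\end{lemma}

\begin{proof}
Let $h\in\mathfrak h$ act on $\n_k$ by $2k$. The first equation in (\ref{mc}) gives $[\mu(E),e]=[h-\Ad(\gamma^{-1})h',e]$. So
\[
\mu(E)=h-\Ad(\gamma^{-1})h'+\lambda
\]
for a smooth function $\lambda:U^\circ\rightarrow\g^e$. Contracting the second equation with $E$ gives $\iota_E\partial\xi=(\db+\ad\xi)\mu(E)$. The operator $\db+\ad\xi$ kills $\Ad(\gamma^{-1})h'$, and $[\xi,\lambda]=0$. Hence $\iota_E\partial\xi=\db\lambda-[h,\xi]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jac}]
By Lemma \ref{ks}, $\partial$ maps $M$ bijectively onto a module isomorphic to $R/J$. By Lemma \ref{euler}, the $O(W)$-linear map $\iota_E$ sends that module bijectively onto $M$. This proves $(i)$.

In particular $M$ pairs trivially with $JK_{X,p}$. The induced map from $M$ to the dual of $K_{X,p}/JK_{X,p}$ is injective by Lemma \ref{residue}, and both spaces have dimension $n$. This proves $(ii)$.

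If $E(u)=cu$ with $c>0$, then $\iota_E\partial$ acts on $u[\xi_j]\in M$ by $c-2m_j$. This gives the first claim of $(iii)$. It follows that $\langle\xi_1,\cdot\rangle$ vanishes on $\m K_{X,p}$, and this functional is nonzero by $(ii)$.
\end{proof}

\subsection{Extension across the exceptional divisor}

The results of this subsection hold on $U$ and on every smaller standard neighborhood.

\begin{lemma}\label{coh}
Let $\alpha\in\Phi^+$. Then $H^2(U,O(\alpha))=0$, and restriction maps $H^1(U,O(\alpha))$ isomorphically onto $\CC[\xi_1]\subset H^1(U^\circ,O)$. For $\alpha=C_i$, restriction to $H^1(C_i,O_{C_i}(C_i))$ is also an isomorphism.
\end{lemma}

\begin{proof}
The sequence $0\rightarrow O\rightarrow O(C_i)\rightarrow O_{C_i}(C_i)\rightarrow0$ gives $H^2(U,O(C_i))=0$ and $H^1(U,O(C_i))\cong H^1(C_i,O_{C_i}(C_i))\cong\CC$. By Proposition \ref{model} and (\ref{g1}), the class of $\varphi^S_{C_i}$ restricts on $U^\circ$ to $[\xi_1]\neq0$. This proves the lemma for simple roots.

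If $\alpha$ is not simple, choose $i$ with $\alpha\cdot C_i=-1$. Then $\alpha-C_i\in\Phi^+$, and $O(\alpha)/O(\alpha-C_i)\cong O_{\mathbb P^1}(-1)$ has no cohomology. Now use induction on the height.
\end{proof}

\begin{lemma}\label{hartogs}
Let $\varphi,\varphi'\in\Psi(U)$ and $g\in\cG(U^\circ)$.

$(i)$ If $g\cdot\varphi\equiv\varphi'$ modulo $\n_{\geq k}$, then $(g\cdot\varphi-\varphi')^{(k)}$ is closed and its class lies in $[\xi_1]\otimes\n_k$.

$(ii)$ If $g\cdot\varphi=\varphi'$, then $g\in\cG(U)$.
\end{lemma}

\begin{proof}
Assume the congruence in $(i)$. Suppose $g=\exp(u)g'$, where $g'\in\cG(U)$ and $u$ has values in $\n_{\geq l}$ for some $l\leq k$. This holds for $l=1$. By (\ref{g1}) and (\ref{g2}), $\delta=(g'\cdot\varphi-\varphi')^{(l)}$ is a closed $\cN$-valued form on $U$, and
\[
(g\cdot\varphi-\varphi')^{(l)}=\delta-\db u^{(l)}\quad\text{on }U^\circ .
\]
If $l=k$, then $(i)$ follows from Lemma \ref{coh}.

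If $l<k$, the left side vanishes. Lemma \ref{coh} then gives $\delta=\db u'$ for a smooth section $u'$ of $\cN$ on $U$ of height $l$. The function $u^{(l)}-u'$ is holomorphic on $U^\circ$, so it extends to $U$. Thus $u^{(l)}$ is a smooth section of $\cN$ on $U$, and replacing $g'$ by $\exp(u^{(l)})g'$ increases $l$. This proves $(i)$. Taking $k$ larger than all heights proves $(ii)$.
\end{proof}

For $y\in\n$ define
\[
\xi(y)=\sum_j\xi_j\,\nabla P_j(y).
\]
Then $\db\xi(y)=0$ and $[\xi(y),\xi(y)]=0$, so $\xi(y)\in\Psi(U^\circ)$.

\begin{proposition}\label{extend}
For every $y\in\n$, there is $g\in\cG(U^\circ)$ such that $g\cdot\xi(y)$ extends to an element of $\Psi(U)$.
\end{proposition}

\begin{proof}
If $y=\Ad(b)e$ with $b\in B$, then $\xi(y)=\Ad(b)\xi$ is equivalent to $\Ad(b)\varphi^S\in\Psi(U)$. So the claim holds for regular $y$.

We pass to all $y$ by polynomial dependence. Call a family of forms \emph{polynomial} if it is a finite sum of fixed forms multiplied by monomials in $y$. We construct polynomial families $\log g(y)$ and $\varphi(y)$, with $g(y)\in\cG(U^\circ)$ and $\varphi(y)\in\Psi(U)$, such that
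\[
g(y)\cdot\xi(y)\equiv\varphi(y)\pmod{\n_{\geq k}}.
\]
For $k=1$ take $g=1$ and $\varphi=0$. Since $\n$ is nilpotent, products and the gauge action preserve polynomial families.

Given such families for $k$, let $\delta(y)$ be the height $k$ part of the difference. It is polynomial, and closed by (\ref{g2}). For regular $y$, its class lies in $[\xi_1]\otimes\n_k$ by Lemma \ref{hartogs}$(i)$. Regular elements are dense, so the same holds for the coefficient of each monomial in $\delta(y)$. Applying Lemma \ref{coh} to these coefficients, we write
\[
\delta(y)=\delta'(y)+\db u(y).
\]
Here $\delta'$ and $u$ are polynomial and of height $k$, and $\delta'(y)$ is a closed $\cN$-valued form on $U$.

Replace $g$ by $\exp(u)g$ and $\varphi$ by $\varphi+\delta'$. The congruence now holds modulo $\n_{>k}$, and $F(\varphi)\equiv0$ modulo $\n_{>k}$. Since $H^2(U,O(\alpha))=0$, every $\cN$-valued $(0,2)$-form on $U$ is exact. So we can correct $\varphi$ in heights $k+1,k+2,\dots$, one monomial at a time, to restore $F(\varphi)=0$. This completes the induction.
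\end{proof}

\section{Normal forms}

\subsection{The equations}

Let $\cA^i$ be the space of smooth $(0,i)$-forms on $Y$ which vanish near $C$. A form of type $(0,1)$ or $(0,2)$ which is closed near $C$ is exact on a standard neighborhood, so it differs from an element of $\cA^1$ or $\cA^2$ by an exact form on $Y$. Using this and Serre duality, we choose:
\begin{itemize}
\item closed forms $a_1,\dots,a_q\in\cA^1$ representing a basis of $H^1(Y,O)$;
\item a basis $\{\omega_s\}$ of $H^0(Y,K_Y)$, and $\eta_s\in\cA^2$ with $\int_Y\eta_s\wedge\omega_{s'}=\delta_{ss'}$;
\item a linear map $Q:\cA^2\rightarrow\cA^1$ with $\eta=\db Q\eta+\sum_s(\int_Y\eta\wedge\omega_s)\eta_s$.
\end{itemize}
Fix a cutoff function $\chi$ supported in $U$ and put
\[
\widetilde\xi_j=\chi\xi_j-Q(\db\chi\wedge\xi_j).
\]
This form is defined on $Y^\circ$, equals $\xi_j$ near $C$, and satisfies
\begin{equation}\label{dxi}
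\db\widetilde\xi_j=\sum_s\langle\xi_j,\omega_s\rangle\eta_s .
\end{equation}

For $(y,z)\in\n\times\n^q$ we define an $\n$-valued form $\Xi=\Xi(y,z)$ on $Y^\circ$, equal to $\xi(y)$ near $C$, by a recursion in the manner of Kuranishi \cite{Ku}:
\begin{equation}\label{Xi}
\Xi=\sum_j\widetilde\xi_j\,\nabla P_j(y)+\sum_ia_iz_i-\tfrac12Q[\Xi,\Xi].
\end{equation}
This makes sense because $[\xi(y),\xi(y)]=0$, so that $[\Xi,\Xi]\in\cA^2\otimes\n$. The height $k$ part of $[\Xi,\Xi]$ involves only lower parts of $\Xi$. Hence (\ref{Xi}) has a unique solution, reached by finitely many iterations. Define
\[
r_\omega(y,z)=\nabla P_\omega(y)+\frac12\int_Y[\Xi,\Xi]\wedge\omega .
\]
The iteration, together with the commutativity of the $\nabla P_j(y)$, gives Theorem \ref{class}$(i)$. By uniqueness, $\Xi$ and $r_\omega$ are $B$-equivariant in $(y,z)$. By (\ref{dxi}) and the choice of $Q$,
\begin{equation}\label{curv}
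F(\Xi(y,z))=\sum_s\eta_s\,r_{\omega_s}(y,z).
\end{equation}
Thus $\Xi(y,z)\in\Psi(Y^\circ)$ if and only if $(y,z)\in\cM$. Finally, if $y'$ and all $z_i'$ lie in $\n_{\geq k}$, then \S\ref{sec:reg} and (\ref{Xi}) give
\begin{equation}\label{lin}
\Xi(y+y',z+z')\equiv\Xi(y,z)+\widetilde\xi_1y'+\sum_ia_iz_i'\pmod{\n_{>k}}.
\end{equation}

\subsection{Classification}

\begin{theorem}\label{normal}
$(i)$ For $(y,z)\in\cM$, the form $\Xi(y,z)$ is $\cG(Y^\circ)$-equivalent to an element $\varphi(y,z)\in\Psi_Y$, which is unique up to $\cG(Y)$.

$(ii)$ Every element of $\Psi_Y$ arises in this way.

$(iii)$ If $g\in\cG(Y^\circ)$ and $g\cdot\Xi(y,z)=\Xi(\hat y,\hat z)$, then $g$ is a constant in $N$ and $(\hat y,\hat z)=\Ad(g)(y,z)$.

Consequently $\Psi_Y/\cG(Y)\cong\cM/N$, and the stabilizer of $\varphi(y,z)$ in $\cG(Y)$ is conjugate in $\cG(Y^\circ)$ to the stabilizer of $(y,z)$ in $N$.
\end{theorem}

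\begin{proof}
$(i)$ Take $g$ as in Proposition \ref{extend}. Then $\exp(\chi\log g)\cdot\Xi(y,z)$ extends across $C$. Uniqueness follows from Lemma \ref{hartogs}$(ii)$.

$(ii)$ Let $\varphi\in\Psi_Y$. Suppose we have $g\in\cG(Y^\circ)$ and $(y,z)\in\n\times\n^q$ with $g\cdot\varphi\equiv\Xi(y,z)$ modulo $\n_{\geq k}$. Put $\delta=(g\cdot\varphi-\Xi(y,z))^{(k)}$. We remove $\delta$ in two steps.

Near $C$ we have $\Xi(y,z)=\xi(y)$. By Proposition \ref{extend}, (\ref{g2}) and Lemma \ref{hartogs}$(i)$, there is a standard neighborhood $U_1$ such that $\delta=\xi_1y'+\db u$ on $U_1^\circ$, with $y'\in\n_k$ and $u$ of height $k$. Replace $y$ by $y+y'$ and $g$ by $\exp(\chi_1u)g$, where $\chi_1$ is a cutoff function supported in $U_1$. By (\ref{g1}) and (\ref{lin}), the new $\delta$ lies in $\cA^1\otimes\n_k$.

By (\ref{g2}) and (\ref{curv}), we now have $\db\delta=-\sum_s\eta_s\,r_{\omega_s}(y,z)^{(k)}$ on $Y$. The $\eta_s$ are independent in $H^2(Y,O)$, so both sides vanish. Hence $\delta=\sum_ia_iz_i'+\db u'$, with $z_i'\in\n_k$ and $u'$ of height $k$. Replacing $z$ by $z+z'$ and $g$ by $\exp(u')g$ makes $\delta=0$.

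By induction on $k$ we reach $g\cdot\varphi=\Xi(y,z)$. Then $(y,z)\in\cM$ by (\ref{curv}).

$(iii)$ Suppose that $g=\exp(u)\nu$, where $\nu\in N$, $u$ has values in $\n_{\geq k}$, and $(\hat y,\hat z)\equiv\Ad(\nu)(y,z)$ modulo $\n_{\geq k}$. This holds for $k=1$. Let $(y',z')$ be the height $k$ part of $(\hat y,\hat z)-\Ad(\nu)(y,z)$. By equivariance, (\ref{g1}) and (\ref{lin}),
\[
-\db u^{(k)}=\widetilde\xi_1y'+\sum_ia_iz_i'.
\]
Since $[\xi_1]\neq0$ near $C$, we get $y'=0$. Then $u^{(k)}$ is holomorphic on a punctured neighborhood of $C$, so it extends smoothly to $Y$. The $a_i$ are independent in $H^1(Y,O)$, so $z'=0$ and $u^{(k)}$ is constant. Replacing $\nu$ by $\exp(u^{(k)})\nu$ increases $k$, and $(iii)$ follows by induction.

The last assertion follows from $(i)$--$(iii)$ and Lemma \ref{hartogs}$(ii)$.
\end{proof}

\subsection{Descent and sections}

The first equivalence in the next proposition is due to Chen--Leung \cite{CL}, who proved it type by type. We include a uniform argument.

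\begin{proposition}\label{descent}
Let $\varphi=\varphi(y,z)$. Then
\[
\E_\varphi|_{C_i}\text{ is trivial}\iff[\varphi_{C_i}|_{C_i}]\neq0\iff y_{C_i}\neq0 .
\]
Moreover $\varphi\in\Psi_X$ if and only if $y$ is regular. In particular, $\Psi_X\neq\emptyset$ if and only if $(e,z)\in\cM$ for some $z$.
\end{proposition}

\begin{proof}
The class of $\varphi_{C_i}$ on a punctured standard neighborhood is $y_{C_i}[\xi_1]$. So the second equivalence follows from Lemma \ref{coh}.

For the first, filter $\E_\varphi$ by the sum of the coefficients of the $C_j$, $j\neq i$, in a root. The holomorphic structure on the graded pieces is $\db+\ad\varphi_{C_i}$. On $C_i$ these pieces are associated, through the $\mathfrak{sl}_2$ of the root $C_i$, with the extension
\[
0\rightarrow O_{\mathbb P^1}(-1)\rightarrow\mathcal V\rightarrow O_{\mathbb P^1}(1)\rightarrow0
\]
of class $[\varphi_{C_i}|_{C_i}]$. So they are direct sums of symmetric powers of $\mathcal V$, and $S^2\mathcal V$ occurs.

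If the class is nonzero, then $\mathcal V$ is trivial, and so is $\E_\varphi|_{C_i}$ because $H^1(\mathbb P^1,O)=0$. Conversely, a degree zero subbundle of a trivial bundle on $\mathbb P^1$ is trivial, with trivial quotient. So if $\E_\varphi|_{C_i}$ is trivial, then $S^2\mathcal V$ is trivial and the extension does not split.

If $\E_\varphi$ descends, it is trivial on every $C_i$, so $y$ is regular. If $y$ is regular, the action of $B$ reduces us to $y=e$. By Lemma \ref{hartogs}$(ii)$, $\varphi$ is then gauge equivalent to $\varphi^S$ near $C$. Hence $\E_\varphi$ is a trivial Lie algebra bundle near $C$, and it descends.
\end{proof}

\begin{proposition}\label{sections}
For $(e,z)\in\cM$ and $\varphi=\varphi(e,z)$,
\[
H^0(Y,\E_\varphi)\cong\{v\in\g^e\mid[v,z_i]=0\text{ for all }i\}.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be a holomorphic section. Its component of lowest height is holomorphic in $\E_0$, and $H^0(Y,O(-\alpha))=0$ for $\alpha\in\Phi^+$. So $\sigma$ has no components of negative height, and $\sigma^{(0)}$ is a constant in $\mathfrak h$. In height one we get $\db\sigma^{(1)}=[\sigma^{(0)},\varphi^{(1)}]$. No $\varphi_{C_i}$ is exact, so $\sigma^{(0)}=0$. Thus $\sigma$ is a section of $\cN$.

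A smooth section $\sigma$ of $\cN$ is holomorphic in $\E_\varphi$ if and only if the unipotent automorphism $\exp(\ad\sigma)$ is, that is, if and only if $\exp(\sigma)\cdot\varphi=\varphi$. Now apply the statement on stabilizers in Theorem \ref{normal}.
\end{proof}

\section{$A_n$ case}

Here $X$ has local equation $w_1w_2=w^{n+1}$, so $J=(w_1,w_2,w^n)$ and $R/J=\CC[w]/(w^n)$. We take the trace form and $P_j(y)=\operatorname{tr}(y^{j+1})/(j+1)$. Then $m_j=j$, and $\nabla P_j(y)=y^j$ for $y\in\n$. For $\omega\in K_{X,p}$, let $\ord\omega$ be the largest $l\leq n$ with $\omega\in(\m^l+J)K_{X,p}$.

\begin{lemma}\label{order}
Let $l=\ord\omega$. Then $\langle\xi_j,\omega\rangle=0$ for $j\leq l$. If $l<n$, then $\langle\xi_{l+1},\omega\rangle\neq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{jac}, multiplication by $w$ is strictly triangular in the basis $[\xi_1],\dots,[\xi_n]$, and $w^{n-1}M\neq0$. So $w^l[\xi_j]=0$ for $j\leq l$, and $w^l[\xi_{l+1}]$ is a nonzero multiple of $[\xi_1]$. Modulo $JK_{X,p}$, the form $\omega$ is $w^l$ times a generator. The lemma now follows from Proposition \ref{jac}$(iii)$.
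\end{proof}

\begin{proposition}
Suppose $\g=A_n$ and $q=0$. Let $l$ be the minimum of $\ord\omega$ over $H^0(Y,K_Y)$. Then $\cM=\{y\in\n\mid y^{l+1}=0\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{order}, $r_\omega(y)=\sum_j\langle\xi_j,\omega\rangle y^j$ is $y^{\ord\omega+1}$ times an invertible matrix.
\end{proof}

\section{Elliptic case}\label{sec:ell}

We keep the notation of Theorem \ref{ell} and use the following standard facts \cite[III.11--12, V.7, V.12]{BPV}. The sheaf $L$ is a line bundle of degree $c_2(Y)/12$, which is positive because the fiber over $b$ is reducible. Hence $H^1(Y,O)=f^*H^1(\Sigma,O)$. Integration along the fibers identifies $f_*K_Y$ with $K_\Sigma\otimes L$.

Write $f^*b=mF_b$. Let $D$ be a small disc around $b$ with coordinate $t$, and put $V=f^{-1}(D)$. By the canonical bundle formula, a generator $\omega_b$ of $f_*K_Y$ over $D$ has divisor $(m-1)F_b$ on $V$. If $m\geq2$, then $F_b$ is a cycle of rational curves, so $\g=A_n$.

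\begin{lemma}\label{fiber}
$(i)$ If $m\geq n+1$, then $(\mathrm J)$ holds.

$(ii)$ Suppose $m\leq n$. For $j\leq m$ and $k\geq0$, we have $\langle\xi_j,t^k\omega_b\rangle\neq0$ if and only if $(j,k)=(m,0)$.
\end{lemma}

\begin{proof}
For $m=1$ this is Proposition \ref{jac}$(iii)$. Let $m\geq2$. On a standard neighborhood, $t$ has an $m$-th root $w'\in\m$, which is an equation of $F_b$.

We claim that $w'$ generates $\m/J$. This is clear for $n=1$. For $n\geq2$, the functions $w_1,w_2,w$ vanish along $C_i$ to orders $i$, $n+1-i$, $1$. So every element of $\m^2+J=(w_1,w_2,w^2)$ has multiplicity at least $3$ at $C_1\cap C_2$, whereas $w'$ has multiplicity $2$ there. This proves the claim.

It follows that $\ord(t^k\omega_b)=\min(n,km+m-1)$. This gives $(i)$, and $(ii)$ follows from Lemma \ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
If $m\geq n+1$, then $r_\omega(e,0)=\nabla P_\omega(e)=0$ for all $\omega$ by Lemma \ref{fiber}$(i)$, so $\Psi_X\neq\emptyset$. Assume from now on that $m\leq n$.

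\emph{Step one: residues.} Suppose that $j\leq m$ and that $\widetilde\xi_j$ is closed. Since $\Sigma\setminus b$ is Stein, its class defines a section
\[
\sigma_j\in H^1(Y\setminus F_b,O)=H^0(\Sigma\setminus b,L^{-1}).
\]
Let $\rho$ be a smooth function with compact support in $D$, equal to $1$ near $b$. By Stokes' theorem we may compute $\langle\xi_j,t^k\omega_b\rangle$ with the form $\widetilde\xi_j$ and the cutoff function $\rho\circ f$. Integrating along the fibers gives
\[
\langle\xi_j,t^k\omega_b\rangle=\pm2\pi\sqrt{-1}\,\operatorname{Res}_b(t^k\sigma_j\omega_b).
\]
By Lemma \ref{fiber}$(ii)$, $\sigma_j$ is holomorphic at $b$ if $j<m$, and has a simple pole if $j=m$.

\emph{Step two: choice of data.} For $j<m$, the form $\widetilde\xi_j$ is closed by (\ref{dxi}) and Lemma \ref{fiber}$(ii)$. Then $\sigma_j\in H^0(\Sigma,L^{-1})=0$, so $\widetilde\xi_j=\db u_j$ on $Y\setminus F_b$. The forms $\db\chi\wedge\xi_j$ are linearly independent by Proposition \ref{jac}. We may therefore change $Q$ by adding $\db((1-\rho\circ f)u_j)\in\cA^1$ to its value on $\db\chi\wedge\xi_j$, for each $j<m$. After this change, these $\widetilde\xi_j$ are supported in $V$.

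Take $a_i=f^*a_i'$, where the $a_i'$ represent a basis of $H^1(\Sigma,O)$ and vanish on $D$. Then $a_i\wedge a_{i'}=0$, and $a_i\wedge\widetilde\xi_j=0$ for $j<m$.

\emph{Step three: the equations.} Write $\Xi(e,z)=\Xi_1+\Xi_2$ with $\Xi_1=\sum_{j<m}\widetilde\xi_je_j+\sum_ia_iz_i$. By step two, $[\Xi_1,\Xi_1]=0$. So (\ref{Xi}) becomes
\[
\Xi_2=\sum_{j\geq m}\widetilde\xi_je_j-Q\bigl([\Xi_1,\Xi_2]+\tfrac12[\Xi_2,\Xi_2]\bigr).
\]
By induction on the height, $\Xi_2\equiv\widetilde\xi_me_m$ modulo $\n_{>m}$, and $\Xi_2^{(m+k)}$ depends only on $z^{(1)},\dots,z^{(k)}$. Therefore
\begin{equation}\label{low}
r_\omega(e,z)\equiv\langle\xi_m,\omega\rangle e_m\pmod{\n_{>m}},
\end{equation}
and for $k\geq1$,
\begin{equation}\label{high}
r_\omega(e,z)^{(m+k)}=\sum_i\Bigl(\int_Y\widetilde\xi_m\wedge a_i\wedge\omega\Bigr)[e_m,z_i^{(k)}]+\cdots,
\end{equation}
where the omitted terms depend only on $\omega$ and $z^{(1)},\dots,z^{(k-1)}$.

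Since $\deg L>0$, Riemann--Roch shows that all sections of $K_\Sigma\otimes L$ vanish at $b$ if and only if $L\cong O(b)$. If $L\not\cong O(b)$, some global $\omega$ generates $f_*K_Y$ at $b$. Then (\ref{low}) is nonzero for every $z$, and $\Psi_X=\emptyset$.

Suppose $L\cong O(b)$. Then $\langle\xi_m,\omega\rangle=0$ for all global $\omega$. So (\ref{low}) vanishes and $\widetilde\xi_m$ is closed. By step one, $\sigma_m$ is a nonzero section of the trivial bundle $L^{-1}(b)$. Hence $\omega\mapsto\sigma_m\omega$ is an isomorphism
\[
H^0(Y,K_Y)\rightarrow H^0(\Sigma,K_\Sigma(b))=H^0(\Sigma,K_\Sigma).
\]
By Serre duality on $\Sigma$, the matrix with entries
\[
\int_Y\widetilde\xi_m\wedge a_i\wedge\omega_s=\pm\int_\Sigma a_i'\wedge\sigma_m\omega_s
\]
is invertible.

Moreover $\ad e_m:\n_k\rightarrow\n_{k+m}$ is onto for $k\geq1$. For $m=1$ this was recalled in \S\ref{sec:reg}. For $\g=A_n$ it follows, by induction on $a$, from the identity $[e^m,E_{a,a+k}]=E_{a-m,a+k}-E_{a,a+k+m}$ for matrix units, where terms with an index out of range are zero.

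We can thus choose $z^{(1)},z^{(2)},\dots$ in turn so that (\ref{high}) vanishes for all $\omega_s$. Then $(e,z)\in\cM$, and $\Psi_X\neq\emptyset$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

Theorems \ref{class} and \ref{ell} have been proved above. It remains to deduce Theorem \ref{main}. Since the $e_j$ are independent, Proposition \ref{jac}$(ii)$ gives
\begin{equation}\label{Jeq}
(\mathrm J)\iff\nabla P_\omega(e)=0\text{ for all }\omega\in H^0(Y,K_Y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ If (J) holds, then $(e,0)\in\cM$, so $\Psi_X\neq\emptyset$. Conversely, the height one part of $r_\omega(e,z)$ is $\langle\xi_1,\omega\rangle e$. If it vanishes, then $\omega\in\m K_{X,p}$ by Proposition \ref{jac}$(iii)$.

$(ii)$ Up to isomorphism we may take $\varphi=\varphi(e,z)$. By Proposition \ref{sections}, $h^0(\E_\varphi)\leq n$, with equality if and only if all $z_i\in\g^e$. For such $z$, all the brackets in Theorem \ref{class}$(i)$ vanish, so $r_\omega(e,z)=\nabla P_\omega(e)$. Now apply (\ref{Jeq}).

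$(iii)$ When $q=0$ we have $r_\omega=\nabla P_\omega$. So $(a)\Leftrightarrow(b)$ by (\ref{Jeq}) and Proposition \ref{descent}. The same proposition gives $(c)\Rightarrow(b)$.

Assume $(a)$. Then all $P_\omega$ vanish and $\cM=\n$. The forms $\varphi(e)_{C_i}$ have nonzero classes on the $C_i$. Let $(\varphi_{C_i})$ be any closed tuple. By Lemma \ref{coh}, there is $y\in\n_1$ such that $\varphi_{C_i}$ and $\varphi(y)_{C_i}$ have the same class on $C_i$ for every $i$. Since $q=0$, the restriction $H^1(Y,O(C_i))\rightarrow H^1(C_i,O_{C_i}(C_i))$ is injective. So the two tuples differ by exact forms, and by (\ref{g1}) a gauge transform of $\varphi(y)$ extends $(\varphi_{C_i})$. This proves $(c)$.

If $\varphi\in\Psi_X$, then $\sum_kt^k\varphi^{(k)}$, $t\in\CC$, is a deformation of $\E_0$ whose members for $t\neq0$ are isomorphic to $\E_\varphi$. So $(b)\Rightarrow(d)$.

For the converse, we first check that $H^1(Y,O(-\alpha))=0$ for $\alpha\in\Phi^+$. For $\alpha=C_i$ this follows from $q=0$ and the sequence $0\rightarrow O(-C_i)\rightarrow O\rightarrow O_{C_i}\rightarrow0$. Otherwise $\alpha=\beta+C_i$ with $\beta\in\Phi^+$ and $O(-\beta)/O(-\alpha)\cong O_{\mathbb P^1}(-1)$, and we use induction. Hence $H^1(Y,\E_0)=H^1(Y,\cN)$.

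Choose a Hermitian metric on $Y$, and one on $\E_0$ for which the line bundle summands are orthogonal. Let $\mathbb G$ be the Green operator. By Kuranishi theory \cite{Ku,GM}, every sufficiently small deformation of the Lie algebra bundle $\E_0$ is isomorphic to an integrable structure $\db+\ad\psi$, where $\psi$ is obtained from a small harmonic form $\psi_1$ by iterating
\[
\psi=\psi_1-\tfrac12\db^*\mathbb G[\psi,\psi].
\]
Here $\psi_1$ has values in $\cN$, and the bracket and $\db^*\mathbb G$ preserve $\cN$-valued forms. So $\psi\in\Psi_Y$, which gives $(d)\Rightarrow(b)$.

$(iv)$ The regular elements of $\n$ form a single $B$-orbit. So every descending $\E_\varphi$ is isomorphic to $\E_{\varphi(e)}$.
\end{proof}

\section{Appendix}

We give examples with $p_g>0$. If $\phi(w_1,w_2,w_3)=0$ is a local equation of $X$, then $K_{X,p}$ is generated by $dw_1\wedge dw_2/(\partial\phi/\partial w_3)$. Thus (J) says that, near $p$, every holomorphic $2$-form on $Y$ is the restriction of a holomorphic $2$-form on $\CC^3$.

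\begin{example}
Start with any smooth compact surface $Y_0$. Blow up a point, and then $n$ more times blow up a general point of the last exceptional curve. The resulting $Y$ contains an $A_n$ chain $C$, and $Y\rightarrow Y_0$ factors through $X$. Every holomorphic $2$-form comes from $Y_0$, so $(\mathrm J)$ holds, whatever $p_g$ and $q$ are. Lemma \ref{fiber}$(i)$ gives examples with $Y$ minimal.
\end{example}

Next let $\Sigma$ be a curve of genus $g\geq1$ carrying a meromorphic function $u$ whose only pole is a double pole at $b$. Both equations below are minimal Weierstrass equations with $L=O(b)$, and the resulting projective surfaces have $p_g=q=g$. Since $H^0(K_\Sigma(b))=H^0(K_\Sigma)$, a general holomorphic $2$-form is $t$ times a generator of $K_Y$ near the fiber over $b$.

\begin{example}
The surface $\mathsf y^2=\mathsf x^3+u$ has a fiber of type $IV^*$ over $b$. Let $C$ be the $E_6$ configuration in this fiber which misses the zero section. Then $X$ has local equation $\mathsf y^2=\mathsf x^3+t^4$, and $t\notin J=(\mathsf y,\mathsf x^2,t^3)$. So $(\mathrm J)$ fails, while $\Psi_X\neq\emptyset$ by Theorem \ref{ell}. Hence the implication $(b)\Rightarrow(a)$ of Theorem \ref{main}$(iii)$ fails for every $q\geq1$.
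\end{example}

\begin{example}
The surface $\mathsf y^2=\mathsf x(\mathsf x-1)(\mathsf x-u)$ has a fiber of type $I_4$ over $b$. Let $C$ consist of two adjacent components, so that $\g=A_2$. Then $\Psi_X\neq\emptyset$ by Theorem \ref{ell}.

For comparison, apply a logarithmic transformation of order two to an $I_4$ fiber of an elliptic $K3$ surface, and choose $C$ in the double fiber in the same way. Now $m=n=2$ and $\deg L=2$, so $\Psi_X=\emptyset$.

For both surfaces, the image of $H^0(Y,K_Y)$ in $K_{X,p}/JK_{X,p}\cong\CC[w]/(w^2)$ is the line spanned by $w$. So no condition on this image alone can decide the descent problem for all surfaces.
\end{example}

\end{document}
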